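\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title{\Large\textbf{Crystallisation of log gases driven by fractional Brownian motion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Dyson's log gas of $N$ ordered particles on a circle of length $N$, driven by independent fractional Brownian motions with Hurst parameter $H$. Under the invariant measure, the displacement of a particle from its lattice site has variance of order $1$, $\log N$ or $N^{2H-1}$, according as $H<1/2$, $H=1/2$ or $H>1/2$. For $H<1/2$ the gas is a crystal at every noise intensity: its invariant measures converge to an infinite-volume state that has bounded number variance and breaks translation symmetry. Pathwise stability holds in this phase at a rate independent of $N$. Riesz gases with force $r^{-a}$ crystallise whenever $2aH<1$, and this condition is necessary for $a\le1$. The proofs represent the linearised flow by random averaging over arcs and rest on a dimension-free inequality for products of such averages.
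\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60H10, 60G22, 60K35, 82C22.

\tableofcontents

\section{Introduction}

Fix an integer $N\ge3$ and a noise intensity $\sigma>0$. We study cyclically ordered particles on $\R/N\Z$ which evolve by
\begin{equation}\label{eq:dyson}
dx_i=\frac{\pi}{N}\sum_{j\ne i}\cot\Big(\frac{\pi(x_i-x_j)}{N}\Big)\,dt+\sigma\,dB_i,\qquad 1\le i\le N,
\end{equation}
where $B_1,\dots,B_N$ are independent fractional Brownian motions (fBm) with Hurst parameter $H\in(0,1)$. For $H=1/2$ this is Dyson's circular Brownian motion \cite{Dyson}. With the convention $x_{i+N}=x_i+N$, it is the case $a=1$ of
\begin{equation}\label{eq:riesz}
dx_i=\sum_{n\ge1}\big((x_i-x_{i-n})^{-a}-(x_{i+n}-x_i)^{-a}\big)\,dt+\sigma\,dB_i,\qquad a>0,
\end{equation}
the Riesz gas with exponent $s=a-1$. The mean spacing is one, and neither the force nor the noise is scaled with $N$. Removing the centre of mass gives the displacements
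\[
u_i=x_i-i-\frac1N\sum_{j=1}^N(x_j-j).
\]

Dareiotis, Haress and L\^e \cite{DHL} name log gases and Dyson Brownian motion among the motivations for their ergodic theory of singular equations driven by fBm. For such a gas, the basic question about the invariant measure is what state of matter it describes when $N$ is large. If $H\ne1/2$, there is no Gibbs formula from which to read off the answer. We show that the memory of the noise produces a phase transition. The displacement process has a unique stationary regime, and we write $v_N$ for the variance of $u_i$ in that regime. In short form, the results of Sections \ref{sec:wp} and \ref{sec:phase} are the following.

\begin{theorem*}
Let $\sigma>0$ be arbitrary.

\textbf{(I)} For the log gas \eqref{eq:dyson}, as $N\to\infty$,
\[
v_N\asymp\begin{cases}1,&H<1/2,\\ \log N,&H=1/2,\\ N^{2H-1},&H>1/2.\end{cases}
\]

\textbf{(II)} If $H<1/2$, the solution started from the lattice approaches the stationary solution at rate $t^{H-1/2}$ in every moment, uniformly in $N$. The invariant measures converge as $N\to\infty$. The limiting point process has bounded number variance, its law is $\Z$-periodic, and its translates by $y\in[0,1)$ have mutually singular laws.

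\textbf{(III)} For the Riesz gas \eqref{eq:riesz}, part \textbf{(II)} holds whenever $2aH<1$, with rate $t^{H-1/(2a)}$. If $a\le1$, then $v_N\asymp\log N$ for $2aH=1$ and $v_N\asymp N^{2aH-1}$ for $2aH>1$.
\end{theorem*}

The ergodic theory of equations driven by fBm goes back to Hairer \cite{Hairer}. For a dissipative drift perturbed by a distribution of regularity $\gamma>1-1/(2H)$, \cite{DHL} constructs an invariant measure and proves exponential contraction when the perturbation is small. M\k{a}dry and Mayorcas \cite{MM} obtain unique ergodicity without smallness for $H<1/2$. Galeati, L\^e and Mayorcas \cite{GLM} prove propagation of chaos for singular mean-field systems on finite time intervals. These results do not describe the invariant measure of a large system at the scale of the particle spacing. Moreover, the force $1/r$ has regularity $-1$, so the condition on $\gamma$ confines it to $H<1/4$. The eigenvalues of a matrix fBm \cite{NPA} form a different process, whose law at a fixed time is a classical Gaussian ensemble.

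For $H=1/2$ the invariant measure is a Gibbs measure. In the logarithmic case it is the circular $\beta$-ensemble, and the middle line of \textbf{(I)} is classical; see \cite{JM}. For $H=1/2$ and $a<1$, uniform displacement bounds were recently proved by Pei \cite{Pei}, using log-concavity. The principle that bounded fluctuations in one dimension force translation symmetry breaking is due to Aizenman, Goldstein and Lebowitz \cite{AGL}.

The idea that anti-correlated noise can create order where thermal noise cannot comes from physics. Ikeda \cite{Ikeda1,Ikeda2} derived it for spherical models and harmonic chains, and by scaling arguments. Touzo, Le Doussal and Schehr \cite{TLS} studied Brownian and active Riesz gases in the linear approximation. That approximation also predicts our threshold: a mode with wave number $q$ relaxes at rate $|q|^a$ when $a<2$, which suggests $v_N\approx\int_{1/N}^1q^{-2aH}dq$. We know of no earlier proof for the nonlinear log or Riesz gas with $H\ne1/2$, even at small $\sigma$.

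\paragraph{Overview of proofs.}
We bound the fluctuations of $u_i$ by its derivative with respect to the noise. In the spirit of Helffer and Sj\"ostrand \cite{HS}, this derivative solves a discrete heat equation with the time-dependent conductances $a|x_i-x_j|^{-a-1}$. For Brownian noise and $a=1$, this equation was analysed by Erd\H{o}s and Yau \cite{EY}, with rigidity and level repulsion as inputs. Neither input is available here. There is a further obstacle when $H<1/2$: the derivative has to be measured in a Sobolev norm of \emph{positive} order $1/2-H$ in time, while the conductances have no upper bound.

Because the particles are ordered and the conductance is a convex function of distance, the heat flow is the mean of a process which, at random times, replaces a vector by its average over an arc of labels (Proposition \ref{prop:decomp}). Our main estimate, Proposition \ref{prop:key}, is that every product $K$ of such averages satisfies
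\[
|Kp-p|^2\le9\,\big(|p|^2-|Kp|^2\big)\qquad\text{for all unimodal }p .
\]
Inequalities of this form appear in the work of Halperin \cite{Halperin} and Sakai \cite{Sakai} on products of projections, with constants that depend on the product. Here the constant is universal. Time regularity therefore follows from decay alone, however large the conductances are.

Decay in turn follows from a bound of H\"aggstr\"om \cite{Hagg} and Gollin et al.\ \cite{Tea} on repeated averaging, once long arcs are averaged often enough. How often they are averaged is controlled by the very moments we wish to estimate. The resulting inequality is sublinear in these moments and closes for every $\sigma$. For the lower bounds, we show that the nonlinearity has a negligible effect on the lowest Fourier modes.

\paragraph{Scope.}
As in Dyson's model, the particles keep their order. We obtain this by smoothing the noise. Smoothing the drift instead, as in \cite{DHL}, would let particles cross and gives a different model. We work on the circle and do not treat a confining potential on the line. For $a>1$ we prove that $2aH<1$ is sufficient for crystallisation, but not that it is necessary.

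\paragraph{Organisation of the paper.}
Section \ref{sec:notation} fixes notation and the notion of solution. Section \ref{sec:wp} constructs the stationary solution and proves the upper bounds. Section \ref{sec:phase} treats the two phases. Appendix \ref{app} states the standard Gaussian and random matrix facts that we use.

\section{Notation, definitions and assumptions}\label{sec:notation}

Throughout, $a>0$, $\sigma>0$, $H\in(0,1)$ and $N\ge3$. The $B_i$ are two-sided, with $\EE B_i(t)^2=|t|^{2H}$. We write $\|\cdot\|_{L_m}$ for the norm of $L_m(\Omega)$. Constants $C,c>0$ may depend on $a,H,\sigma$ and on the exponents in a statement. They never depend on $N$, on time, or on the parameter $\eps$ below.

Let $\Z_N=\Z/N\Z$, with the graph distance $d$ of the cycle. Vectors in $\R^{\Z_N}$ are identified with $N$-periodic sequences, and $|\cdot|$, $\langle\cdot,\cdot\rangle$ refer to one period. Let $\Pi$ be the orthogonal projection onto $\R^N_0=\{v:\sum_{i\in\Z_N}v_i=0\}$.

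An \emph{arc} is the image in $\Z_N$ of an interval of integers; it may be empty or all of $\Z_N$. The image of $[-n,n]$ is denoted by $J_n$. For a nonempty arc $I$, let $P_I$ replace the entries of a vector on $I$ by their mean and leave the other entries unchanged. This is an orthogonal projection. A vector $p$ is \emph{unimodal} if $\{i:p_i>z\}$ is an arc for every $z\in\R$.

For $u\in\R_0^N$ put $x_i=i+u_i$ and $\ell_{i,n}=x_{i+n}-x_i$. The strictly ordered configurations form the simplex
\[
D_N=\{u\in\R_0^N:\ \ell_{i,1}>0\text{ for all }i\}.
\]
On $\overline{D}_N$ we have $|u_i|\le N$ and $|\ell_{i,n}-n|\le N$. For $u\in D_N$ define
\[
f_{i,n}=\ell_{i,n}^{-a}-n^{-a},\qquad e_{i,n}=-f_{i,n}\,(\ell_{i,n}-n)\ge0,\qquad b_i(u)=\sum_{n\ge1}(f_{i-n,n}-f_{i,n}).
\]
The last series converges absolutely and defines a smooth map $b:D_N\to\R^N_0$. Writing $\sum_{i,n}$ for the sum over $i\in\Z_N$ and $n\ge1$, we have
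\begin{equation}\label{eq:b}
\langle b(u),v\rangle=\sum_{i,n}f_{i,n}(v_{i+n}-v_i),\qquad \cE(u):=-\langle b(u),u\rangle=\sum_{i,n}e_{i,n}.
\end{equation}
The derivative of $-b$ is the symmetric matrix $A(u)$ given by
\begin{equation}\label{eq:A}
\langle v,A(u)v\rangle=a\sum_{i,n}\ell_{i,n}^{-a-1}(v_{i+n}-v_i)^2\ge2aN^{-a}|\Pi v|^2 .
\end{equation}
The inequality follows by keeping the terms with $n\le N$, for which $\ell_{i,n}\le N$. We shall also use
\begin{align}
|f_{i,n}|&\le2e_{i,n}+Cn^{-a-1},\label{eq:f1}\\
|f_{i,n}+an^{-a-1}(u_{i+n}-u_i)|&\le Cn^{-1}e_{i,n}.\label{eq:f2}
\end{align}
For \eqref{eq:f1}, distinguish whether or not $|\ell_{i,n}-n|\ge1/2$. By homogeneity, \eqref{eq:f2} says that
\[
\frac{y^{-a}-1+a(y-1)}{(y-1)(1-y^{-a})}
\]
is bounded on $(0,\infty)$. This holds because the ratio has finite limits at $0$, $1$ and $\infty$.

In terms of displacements, \eqref{eq:riesz} reads
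\begin{equation}\label{eq:sde}
du=b(u)\,dt+dw,\qquad w=\sigma\Pi B .
\end{equation}
For smooth $w$ there is a global classical solution in $D_N$ (Lemma \ref{lem:smooth}). For rough $w$ particles may touch, and we use the following definition.

\begin{definition}\label{def:sol}
Let $w:[S,\infty)\to\R^N_0$ be continuous. A path $u:[S,\infty)\to\overline D_N$ solves $du=b(u)dt+dw$ if the following holds. Whenever smooth $\R_0^N$-valued paths $w^k$ converge to $w$ locally uniformly and $D_N\ni u^k(S)\to u(S)$, the corresponding classical solutions $u^k$ converge to $u$ locally uniformly. A solution on $\R$ is a path that is a solution on every half-line $[S,\infty)$.
\end{definition}

By \eqref{eq:A}, $-b$ is the gradient of a convex function, and this limit is the solution of the associated multivalued Skorokhod problem \cite{Cepa}. For $H=1/2$ and $a=1$, C\'epa and L\'epingle \cite{CL} construct Dyson's model at arbitrary temperature through the same multivalued equation.

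Finally, fix a smooth probability density $\varrho$ supported in $[0,1]$. For $\eps\in(0,1]$ set $\varrho_\eps=\eps^{-1}\varrho(\cdot/\eps)$ and $B^\eps=B*\varrho_\eps$. The \emph{regularised solution started at time $S$} is the classical solution with $w=\sigma\Pi B^\eps$ and $u(S)=0$. Its law is invariant under the shift $i\mapsto i+1$, and in particular
\begin{equation}\label{eq:centred}
\EE u_i(t)=0 .
\end{equation}
We put $\Lambda_m=\sup_{t\ge S}\|u_0(t)\|_{L_m}$. This number is at most $N$. It does not depend on $S$, because $B$ has stationary increments.

\section{Well-posedness and fluctuations of the solution}\label{sec:wp}

The first theorem concerns a fixed number of particles and follows from monotonicity.

\begin{theorem}\label{thm:wp}
For every continuous $w$ and every initial condition in $\overline D_N$ there is a unique solution. Two solutions driven by the same path satisfy
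\begin{equation}\label{eq:contr}
|u(t)-u'(t)|\le e^{-2aN^{-a}(t-S)}|u(S)-u'(S)|,\qquad t\ge S.
\end{equation}
Equation \eqref{eq:sde} has exactly one solution $u^*$ on $\R$. It is stationary and adapted to the increments of $B$, and its law is invariant under $i\mapsto i+1$.
\end{theorem}

We call the law $\pi_N$ of $u^*(0)$ the invariant measure, and we set $v_N=\EE u_0^*(0)^2$. The rate in \eqref{eq:contr} vanishes as $N\to\infty$. The second theorem gives the dependence of the fluctuations on $N$. Let
\[
V_N=\begin{cases}1,&2aH<1,\\ \log N,&2aH=1,\\ N^{2aH-1},&2aH>1.\end{cases}
\]

\begin{theorem}\label{thm:upper}
Assume $aH<1$ and let $m\in[2,\infty)$. Let $u$ be $u^*$, the solution of \eqref{eq:sde} with $u(0)=0$, or a regularised solution. Then, for all $i$ and $t$,
\begin{equation}\label{eq:upper}
\|u_i(t)\|_{L_m}^2\le CV_N .
\end{equation}
For $\sigma\le1$ the constant can be taken of the form $C(a,H,m)\sigma^2$. If $2aH<1$, then also
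\begin{equation}\label{eq:block}
\|u_{i+1}(t)+\dots+u_{i+k}(t)\|_{L_m}\le Ck^{1/2+aH},\qquad k\ge1 .
\end{equation}
\end{theorem}

The two theorems are proved in Sections \ref{sec:pf-wp} and \ref{sec:pf-upper}, after some preparation.

\subsection{Averaging properties}

This subsection is deterministic. Let $K$ be any finite product of the projections $P_I$.

\begin{prop}\label{prop:tea}
The map $K$ preserves unimodality, and $0\le(K\one_{\{j\}})_i\le1/(1+d(i,j))$ for all $i,j\in\Z_N$.
\end{prop}

\begin{proof}
Fix $z$ and consider the cyclic word $(\one_{p_i>z})_{i\in\Z_N}$. The map $P_I$ replaces the letters on $I$ by copies of a letter that already occurs on $I$. It therefore cannot increase the number of letter changes around the cycle, and a set is an arc exactly when this number is at most two. The upper bound holds for repeated averaging over connected sets in any connected graph \cite[Corollary 1.2]{Tea}; on $\Z$ it is due to H\"aggstr\"om \cite{Hagg}.
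\end{proof}

\begin{prop}\label{prop:key}
For every unimodal $p$,
\[
|Kp-p|^2\le9\,\big(|p|^2-|Kp|^2\big).
\]
\end{prop}

\begin{proof}
Averaging cyclically over the neighbouring pairs in $I$ converges to $P_I$ \cite{Halperin}. Hence it suffices to consider a sequence $p=p^0,p^1,\dots,p^k=Kp$ in which each step averages two neighbours with different values. Put
\[
\Delta=|p^0|^2-|p^k|^2,\qquad z_-=\min p^k,\qquad z_+=\max p^k .
\]
If $z_-=z_+$, then $|p^0-p^k|^2=\Delta$ by orthogonality. Assume $z_-<z_+$ and write $\bar y=\min(\max(y,z_-),z_+)$, entrywise for vectors.

\emph{Step 1: truncation.} The function $y\mapsto y^2-(y-\bar y)^2$ is convex, so its sum over the entries cannot increase under averaging. Since $\overline{p^k}=p^k$, this gives
\begin{equation}\label{eq:trunc}
|p^0-\overline{p^0}|^2\le\Delta .
\end{equation}

\emph{Step 2: splitting into monotone parts.} Let $z\in[z_-,z_+)$. Since $\min p^r\le z_-$ and $\max p^r\ge z_+$, the set $\{p^r>z\}$ is a nonempty proper arc for every $r$. We lift these arcs to integer intervals $[L^r_z,R^r_z]$, nested in $z$, by induction on $r$. For $r=0$ take any nested lifts.

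Suppose that the step from $p^r$ to $p^{r+1}$ averages $y=p^r_j$ and $y'=p^r_{j+1}$, where $y<y'$, and let $\mu=(y+y')/2$. Only the levels $z\in[y,y')\cap[z_-,z_+)$ are affected. If there are none, keep all the lifts. Otherwise, for these levels the arc contains $j+1$ but not $j$. We can therefore choose the representative of $j$ so that $L^r_z=j+1$ for all of them. By nesting, $L_z^r\le j$ for $z<y$ and $L_z^r\ge j+2$ for $z\ge y'$. For the affected levels put
\[
L^{r+1}_z=j\quad\text{if }z<\mu,\qquad L^{r+1}_z=j+2\quad\text{if }z\ge\mu,
\]
and keep all other endpoints. This gives nested lifts of the new arcs. If $y>y'$, we move the right endpoints in the symmetric way.

Define the following functions of $i\in\Z$:
\[
\alpha^r_i=z_-+\int_{z_-}^{z_+}\one_{i\ge L^r_z}\,dz,\qquad
\beta^r_i=z_-+\int_{z_-}^{z_+}\one_{i\le R^r_z}\,dz,\qquad
h^r_i=\int_{z_-}^{z_+}\one_{L^r_z\le i\le R^r_z}\,dz .
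\]
Then $h^r=\alpha^r+\beta^r-z_--z_+$. The function $h^r$ is supported on fewer than $N$ consecutive sites, and its periodisation is $\overline{p^r}-z_-$.

\emph{Step 3: the monotone parts move little.} The function $g=\alpha^k$ is nondecreasing, with values in $[z_-,z_+]$. Consider a step with $y<y'$ that affects some level. It leaves $\beta$ unchanged, and it changes $\alpha$ only at $j$ and $j+1$, from $(\bar y,\bar y')$ to $(\bar\mu,\bar\mu)$. Thus
\[
\|\alpha^r-g\|_{\ell^2(\Z)}^2-\|\alpha^{r+1}-g\|_{\ell^2(\Z)}^2
=(\bar y-g_j)^2-(\bar\mu-g_j)^2+(\bar y'-g_{j+1})^2-(\bar\mu-g_{j+1})^2 .
\]
The right-hand side is nonincreasing in $g_{j+1}$, and $g_{j+1}\ge g_j$. It is therefore at most $\phi(y)+\phi(y')-2\phi(\mu)$, where $\phi(s)=(\bar s-g_j)^2$. Because $g_j\in[z_-,z_+]$, the derivative of $\phi$ can only jump downwards at $z_\pm$, so $s^2-\phi(s)$ is convex. Consequently
\[
\phi(y)+\phi(y')-2\phi(\mu)\le y^2+y'^2-2\mu^2=|p^r|^2-|p^{r+1}|^2 .
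\]
The steps with $y>y'$ give the same estimate for $\beta$. Summing over all steps,
\[
\|\alpha^0-\alpha^k\|^2_{\ell^2(\Z)}+\|\beta^0-\beta^k\|^2_{\ell^2(\Z)}\le\Delta,
\qquad\text{so}\qquad \|h^0-h^k\|^2_{\ell^2(\Z)}\le2\Delta .
\]
The support of $h^0-h^k$ meets each residue class modulo $N$ at most twice. Periodising gives $|\overline{p^0}-p^k|^2\le4\Delta$. Together with \eqref{eq:trunc}, this yields $|p^0-p^k|\le3\sqrt\Delta$.
\end{proof}

We now convert this inequality into a bound in the norm $\|\cdot\|_\fH$ of Wiener integrands for $B$, which is recalled in Appendix \ref{app}.

\begin{prop}\label{prop:frac}
Let $(\xi_r)_{0\le r\le T}$ be a piecewise constant path that starts from a unimodal vector and has finitely many jumps, each of the form $\xi\mapsto P_I\xi$. Put $g_r=\Pi\xi_r$ for $r\in[0,T)$ and $g_r=0$ otherwise. Then
\[
\|g\|_\fH^2\le C(H)\int_0^Tr^{2H-1}|g_r|^2\,dr .
\]
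\end{prop}

\begin{proof}
Let $Q(r)=|g_r|^2$. The case $H=1/2$ is trivial, and otherwise we use \eqref{eq:norms}.

Let $H<1/2$. The pairs $r<0\le r'$ contribute $(1-2H)^{-1}\int_0^\infty r^{2H-1}Q(r)dr$ to the double integral. For $0\le r<r'$, Propositions \ref{prop:tea} and \ref{prop:key} give $|g_r-g_{r'}|^2\le9(Q(r)-Q(r'))$; for $r'\ge T$ this is obvious. On $[0,\infty)$ the function $Q$ is a nonnegative combination of indicators $\one_{[0,s)}$. Computing the integral for each indicator, we find
\[
\iint_{0\le r<r'}\big(Q(r)-Q(r')\big)(r'-r)^{2H-2}\,dr\,dr'=\frac1{1-2H}\int_0^\infty r^{2H-1}Q(r)\,dr .
\]

If $H>1/2$, combine $2|\langle g_r,g_{r'}\rangle|\le Q(r)(r/r')^H+Q(r')(r'/r)^H$ with the identity $\int_0^\infty(r/r')^H|r-r'|^{2H-2}dr'=C(H)r^{2H-1}$.
\end{proof}

\subsection{A priori estimates}

The constants in this subsection do not depend on $\sigma$.

\begin{lemma}\label{lem:smooth}
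If $w$ is smooth and $u(S)\in D_N$, then $\dot u=b(u)+\dot w$ has a unique global solution in $D_N$.
\end{lemma}

\begin{proof}
The local solution satisfies $\ddot u=-A(u)\dot u+\ddot w$, so $|\dot u(t)|\le|\dot u(S)|+\int_S^t|\ddot w|$. Hence $b(u)$ and $\cE(u)\le|b(u)||u|$ remain bounded on bounded time intervals. Since $\cE(u)\ge e_{i,1}\to\infty$ as $\ell_{i,1}\to0$, the solution stays in a compact subset of $D_N$ on such intervals.
\end{proof}

The next statement is where the ordering of the particles is used.

\begin{prop}\label{prop:decomp}
There are locally bounded Borel functions $\lambda_I:D_N\to[0,\infty)$, indexed by the arcs with $|I|\ge2$, such that
\[
A(u)=\sum_I\lambda_I(u)(\mathrm{Id}-P_I).
\]
Moreover, for every $n\ge1$,
\begin{equation}\label{eq:rate}
\sum_{I\supset J_n}\lambda_I(u)\ge cn^{-a}\qquad\text{whenever }|u_n|\le n\text{ and }|u_{-n}|\le n .
\end{equation}
\end{prop}

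\begin{proof}
Let $\gamma(r)=a\sum_{k\in\Z}|r+kN|^{-a-1}$, and let $d_{ij}\in(0,N/2]$ be the distance from $x_i$ to $x_j$ in $\R/N\Z$. By \eqref{eq:A},
\[
\langle v,A(u)v\rangle=\sum_{\{i,j\}\subset\Z_N}\gamma(d_{ij})(v_i-v_j)^2 .
\]
The function $\gamma$ is convex on $(0,N)$ and $\gamma'(N/2)=0$. Therefore
\begin{equation}\label{eq:taylor}
\gamma(r)=\gamma(N/2)+\int_0^{N/2}(L-r)_+\gamma''(L)\,dL,\qquad 0<r\le N/2 .
\end{equation}
For $y\in\R/N\Z$ and $L<N/2$, let $I(y,L)$ be the set of labels of the particles in $[y,y+L]$. Since the particles are ordered, it is an arc. The set of $y$ for which $i,j\in I(y,L)$ has measure $(L-d_{ij})_+$. Also, $\sum_{\{i,j\}\subset I}(v_i-v_j)^2=|I|\,\langle v,(\mathrm{Id}-P_I)v\rangle$. The decomposition follows, with
\[
\lambda_I=N\gamma(N/2)\one_{I=\Z_N}+|I|\int_0^{N/2}\!\!\int_{\R/N\Z}\one_{I(y,L)=I}\,dy\,\gamma''(L)\,dL .
\]
Only $L\ge\min_i\ell_{i,1}$ contributes when $|I|\ge2$, which gives local boundedness.

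If $2n+1\ge N$, then $\lambda_{\Z_N}\ge aN^{-a}\ge a(3n)^{-a}$. Otherwise let $\ell=x_n-x_{-n}\le4n$. The set of $y$ for which $[y,y+L]$ covers $[x_{-n},x_n]$ has measure $(L-\ell)_+$. By \eqref{eq:taylor}, the sum in \eqref{eq:rate} is at least $(2n+1)\gamma(\ell\wedge\frac N2)\ge2an(4n)^{-a-1}$.
\end{proof}

\paragraph{The dual process.}
Fix $T>0$. Let $u,u'$ be regularised solutions with the same $\eps$, started at nonpositive times; they may coincide. Put
\[
\bar\lambda_I(t)=\int_0^1\lambda_I\big(\theta u(t)+(1-\theta)u'(t)\big)\,d\theta,\qquad
\bar A(t)=\sum_I\bar\lambda_I(t)(\mathrm{Id}-P_I),
\]
so that $b(u')-b(u)=-\bar A\,(u'-u)$. Conditionally on $B$, attach to each arc an independent Poisson clock with rate $\bar\lambda_I(T-r)$ at time $r\in[0,T]$. Start from a vector $\xi_0=\varphi$ and apply $P_I$ whenever the clock of $I$ rings. This is a variant of the averaging process \cite{AL}. We write $\mathbf E$ for expectation over the clocks alone, while $\EE$ and $\PP$ include all the randomness.

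The mean satisfies $\frac d{dr}\mathbf E\xi_r=-\bar A(T-r)\mathbf E\xi_r$. Since $\bar A$ is symmetric, every solution of $\dot v=-\bar Av+h$ obeys
\begin{equation}\label{eq:dual}
\langle\varphi,v(T)\rangle=\mathbf E\langle\xi_T,v(0)\rangle+\int_0^T\mathbf E\langle\xi_r,h(T-r)\rangle\,dr .
\end{equation}
Let $\tau_n$ be the first time at which an arc containing $J_n$ rings, with $\tau_n=T$ if none does. Let $M_r=\max_i(\xi_r)_i$ if $\xi_r$ is not constant, and $M_r=0$ if it is. When $\varphi$ is a probability vector,
\begin{equation}\label{eq:M}
|\Pi\xi_r|^2\le M_r,\qquad|(\Pi\xi_r)_0|\le M_r .
\end{equation}
Write $\cD_k=\{2k,4k,8k,\dots\}$ and $\varphi^k=k^{-1}\one_{\{0,\dots,k-1\}}$.

\begin{prop}\label{prop:decay}
\begin{enumerate}[label=(\roman*)]
\item Let $\varphi=\varphi^k$ with $1\le k\le N$, and let $n\in\cD_k$. If $\tau_n<T$, then $M_r\le2/n$ for all $r\in[\tau_n,T]$. Moreover, for every $\theta>0$,
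\begin{equation}\label{eq:intM}
\int_0^Tr^{\theta-1}M_r\,dr\le\frac4\theta\sum_{n\in\cD_k,\ n\le2N}\frac{\tau_n^\theta}n .
\end{equation}
\item Let $m\ge\max(2,a)$, $n\ge1$, $t>0$ and $0<\theta<m/a$. Then
\begin{equation}\label{eq:tau}
\PP(\tau_n\ge t)\le C(n+\Lambda_m)^mt^{-m/a},\qquad\EE\tau_n^\theta\le C(n+\Lambda_m)^{a\theta}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $I\supset J_n$ rings. If $2n+1\ge N$, the vector becomes constant and $M$ vanishes from then on. Otherwise the new entries on $I$ are at most $1/(2n+1)$. Sites outside $I$ are at distance at least $n/2$ from the support of $\varphi^k$, so their entries are at most $2/n$ by Proposition \ref{prop:tea} and linearity. Later averaging cannot increase the maximum, and the first claim follows.

Now fix $r<T$ with $M_r>0$. The set $\cD_k$ meets $[N/2,2N]$, so there is a smallest $n\in\cD_k$ with $\tau_n>r$, and $n\le2N$. If $n=2k$, then $M_r\le1/k=2/n$. Otherwise $\tau_{n/2}\le r$ and $M_r\le4/n$. Hence $M_r\le\sum_{n\in\cD_k,\,n\le2N}4n^{-1}\one_{r<\tau_n}$, and we integrate.

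(ii) Let $\rho(s)$ be the smallest $n'\in\{n,2n,4n,\dots\}$ for which the four numbers $|u_{\pm n'}(s)|$, $|u'_{\pm n'}(s)|$ are at most $n'$. By shift invariance,
\[
\EE\rho(s)^m\le n^m+2\sum_{n'}(2n')^m\big(\PP(|u_0(s)|>n')+\PP(|u'_0(s)|>n')\big)\le C(n+\Lambda_m)^m .
\]
The condition in \eqref{eq:rate} is preserved by convex combinations, and $J_{\rho(s)}\supset J_n$. So the arcs containing $J_n$ ring at total rate at least $c\rho(T-r)^{-a}$ at time $r$. For $t\le T$ put $Y=t^{-1}\int_0^t\rho(T-r)^adr$. Jensen's inequality gives $\int_0^t\rho(T-r)^{-a}dr\ge t/Y$, whence
\[
\PP(\tau_n\ge t)\le\EE e^{-ct/Y}\le Ct^{-m/a}\,\EE Y^{m/a}\le C(n+\Lambda_m)^mt^{-m/a}.
\]
For $t>T$ the probability is zero. Integrating the tail gives the moment bound.
\end{proof}

\subsection{Existence and stationarity: Proof of Theorem \ref{thm:wp}}\label{sec:pf-wp}

The argument is the usual one for monotone drifts; compare \cite{Cepa}. Take $w^k,u^k$ as in Definition \ref{def:sol}, normalised by $w^k(S)=0$. By \eqref{eq:b} and \eqref{eq:f1}, $|b|\le C_N(1+\cE)$ for a constant $C_N$ depending on $N$. On an interval $[s,t]$ where $|w^k-w^k(s)|\le1/(2C_N)$,
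\[
\frac d{dr}\big|u^k-w^k+w^k(s)\big|^2=-2\cE(u^k)-2\langle b(u^k),w^k-w^k(s)\rangle\le1-\cE(u^k).
\]
Thus $\int_s^t\cE(u^k)\le N^3+t-s$. The $w^k$ are equicontinuous on $[S,T]$, so
\[
\Gamma_T:=\sup_k\int_S^T|b(u^k)|\,dr<\infty .
\]
Differentiating $|u^k-u^j-(w^k-w^j)|^2$ and using the monotonicity of $-b$, we get
\[
\sup_{[S,T]}|u^k-u^j-(w^k-w^j)|^2\le|u^k(S)-u^j(S)|^2+4\Gamma_T\sup_{[S,T]}|w^k-w^j| .
\]
Hence $(u^k)$ converges. Interlacing two approximating sequences shows that the limit does not depend on the approximation. This proves existence and uniqueness, and it shows that the restriction of a solution to a later half-line is a solution.

The bound \eqref{eq:contr} holds for classical solutions by \eqref{eq:A} and passes to the limit. Since $\overline D_N$ is bounded, the solutions with $u(S)=0$ converge as $S\to-\infty$, and their limit $u^*$ is the only solution on $\R$. The value $u^*(t)$ is a fixed measurable function of $(B(t+r)-B(t))_{r\le0}$, and this function commutes with the shift of labels. The remaining claims follow. \qed

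\subsection{Fluctuation bounds: Proof of Theorem \ref{thm:upper}}\label{sec:pf-upper}

We may assume $m\ge\max(2,a)$. It suffices to treat the regularised solution started at time $0$. The other cases follow by bounded convergence, letting $\eps\to0$ and then $t\to\infty$.

Fix $T>0$ and $1\le k\le N$, and let $G(B)=\langle\varphi^k,u(T)\rangle$. By Lemma \ref{lem:smooth} and smooth dependence for ordinary differential equations, $G$ is a $C^1$ function on $C([-1,T];\R^N)$. The derivative of $u$ in a direction $B'$ solves $\dot v=-A(u)v+\sigma\Pi\dot B'^{\,\eps}$ with $v(0)=0$. Taking $u'=u$ in \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:DG}
DG(B)[B']=\sigma\int_0^T\big\langle\mathbf E\,\Pi\xi_r,\dot B'^{\,\eps}(T-r)\big\rangle\,dr .
\end{equation}
In particular, $DG$ is bounded for fixed $\eps$ and $T$.

Let $B'$ be an independent copy of $B$, and let $g_r=\Pi\xi_r\one_{[0,T)}(r)$. Given $B$, the variable \eqref{eq:DG} is a centred Gaussian. By \eqref{eq:moll}, Jensen's inequality, Proposition \ref{prop:frac}, \eqref{eq:M} and \eqref{eq:intM}, its variance is at most
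\[
\sigma^2\|\mathbf Eg\|_\fH^2\le\sigma^2\,\mathbf E\|g\|_\fH^2\le C\sigma^2\sum_{n\in\cD_k,\ n\le2N}n^{-1}\,\mathbf E\tau_n^{2H}.
\]
We have $\EE G=0$ by \eqref{eq:centred}. Apply Lemma \ref{lem:gauss}, then Minkowski's inequality in $L_{m/2}$, and then \eqref{eq:tau} with $\theta=Hm<m/a$. This gives
\begin{equation}\label{eq:self}
\|\langle\varphi^k,u(T)\rangle\|_{L_m}^2\le C\sigma^2\sum_{n\in\cD_k,\ n\le2N}\frac{(n+\Lambda_m)^{2aH}}n,
\end{equation}
with $C=C(a,H,m)$. Taking $k=1$ and the supremum over $T$, we obtain
\[
\Lambda_m^2\le C\sigma^2\big(V_N+\Lambda_m^{2aH}\big).
\]
Since $\Lambda_m\le N$ is finite and $aH<1$, Young's inequality yields $\Lambda_m^2\le C\sigma^2V_N+C\sigma^{2/(1-aH)}$. This proves \eqref{eq:upper} and the statement for $\sigma\le1$.

If $2aH<1$, then $\Lambda_m\le C$, and the right-hand side of \eqref{eq:self} is at most $Ck^{2aH-1}$. This is \eqref{eq:block} for $k\le N$. Larger $k$ reduce to this case, because the sum over a full period vanishes. \qed

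\section{Invariant measures and the phase transition}\label{sec:phase}

We regard $\pi_N$ as a law on $\R^\Z$, by periodic extension. To an ordered sequence $(i+u_i)_{i\in\Z}$ we associate the point configuration $\mathcal X=\sum_{i\in\Z}\delta_{i+u_i}$.

\paragraph{Main results.}
The first theorem describes the crystalline phase.

\begin{theorem}\label{thm:crystal}
Assume $2aH<1$. Let $\sigma>0$ and $m\in[2,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item The solution of \eqref{eq:sde} with $u(0)=0$ satisfies, for all $N$, $i$ and $t\ge1$,
\[
\|u_i(t)-u_i^*(t)\|_{L_m}\le Ct^{H-\frac1{2a}} .
\]
\item The measures $\pi_N$ converge weakly on $\R^\Z$ to a shift-invariant law $\pi_\infty$, under which \eqref{eq:block} holds.
\item Under $\pi_N$, for all $N\le\infty$ and $y<y'$,
\[
\|\mathcal X((y,y'])-(y'-y)\|_{L_m}\le C .
\]
\item Under $\pi_\infty$, the law of $\mathcal X$ is invariant under integer translations. The laws of its translates by $y\in[0,1)$ are mutually singular.
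\end{enumerate}
\end{theorem}

For small $\sigma$ there is also a Bragg peak at the first reciprocal lattice vector. Indeed, Theorem \ref{thm:upper} gives, under $\pi_N$ and for $\sigma\le1$,
\[
\EE\Big|\frac1N\sum_{j=1}^Ne^{2\pi\ii x_j}\Big|\ge\EE\cos(2\pi u_0)\ge1-C(a,H)\sigma^2 .
\]

The second theorem shows that the threshold is sharp for $a\le1$. Write
\[
\hat v(l)=\frac1N\sum_{j\in\Z_N}v_je^{-2\pi\ii lj/N},\qquad c_a=2a\int_0^\infty\frac{1-\cos r}{r^{a+1}}\,dr,
\]
so that $c_1=\pi$.

\begin{theorem}\label{thm:melt}
Assume $a\le1$ and $2aH\ge1$, and let $\sigma>0$.
\begin{enumerate}[label=(\roman*)]
\item For all large $N$, we have $cV_N\le v_N\le CV_N$.
\item If $2aH>1$, then under $\pi_N$ the sequence $(N^{1/2-aH}\hat u(l))_{l\ge1}$ converges in finite-dimensional distributions. The limit consists of independent, rotation-invariant complex Gaussian variables with variances
\[
\sigma^2H\,\Gamma(2H)\,\big(c_a(2\pi l)^a\big)^{-2H}.
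\]
\end{enumerate}
\end{theorem}

\subsection{The crystalline phase: Proof of Theorem \ref{thm:crystal}}

In this subsection $\Lambda_m\le C$ for every $m$, by Theorem \ref{thm:upper}.

\paragraph{Proof of $(i)$.}
We may assume $m\ge a$. Let $u$ and $u'$ be the regularised solutions started at times $0$ and $S<0$. Take $\varphi=\one_{\{0\}}$ and $T\ge1$. By \eqref{eq:dual},
\[
u_0'(T)-u_0(T)=\mathbf E\langle\xi_T,u'(0)\rangle=\mathbf E\int_0^1\sum_{i:\,(\xi_T)_i>z}u_i'(0)\,dz .
\]
Let $n\in\cD_1$ and $z\in[2/n,4/n)$. By Proposition \ref{prop:tea}, the set $\{\xi_T>z\}$ is an arc contained in $J_n$. If $\tau_n<T$, this arc is empty or equal to $\Z_N$ by Proposition \ref{prop:decay}(i), and the inner sum vanishes. Therefore
\begin{equation}\label{eq:layer}
|u_0'(T)-u_0(T)|\le\mathbf E\sum_{n\in\cD_1}\frac2n\,G_n\one_{\tau_n\ge T},\qquad
G_n=\max_{\text{arcs }I\subset J_n}\Big|\sum_{i\in I}u_i'(0)\Big| .
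\end{equation}

The sum over a period is zero, so $G_n\le2\max_{|l|\le n}|\sum_{i=-n}^lu'_i(0)|$, also when $J_n=\Z_N$. Each of these partial sums splits into dyadic blocks, with at most one block of each length $k=2^j\le4n$. There are at most $4n/k$ possible blocks of length $k$. Hence \eqref{eq:block} gives
\[
\|G_n\|_{L_{2m}}\le C\sum_{k=2^j\le4n}(n/k)^{\frac1{2m}}k^{\frac12+aH}\le Cn^{\frac12+aH}.
\]
Apply H\"older's inequality in \eqref{eq:layer}, and use \eqref{eq:tau} with $2m$ in place of $m$:
\[
\|u_0'(T)-u_0(T)\|_{L_m}\le C\sum_{n\in\cD_1}n^{aH-\frac12}\min\big(1,nT^{-1/a}\big)\le CT^{H-\frac1{2a}} .
\]
It remains to let $\eps\to0$ and then $S\to-\infty$.

\paragraph{Proof of $(ii)$.}
We compare circles of different sizes at a fixed time and then use $(i)$.

\emph{Step 1: an energy bound.} We claim that the regularised solution started at time $0$ satisfies
\begin{equation}\label{eq:energy1}
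\EE\int_t^{t+1}\cE(u(r))\,dr\le CN,\qquad t\ge0 .
\end{equation}
Let $\eta_i$ be the $H/2$-H\"older seminorm of $\sigma B_i$ on $[t-2,t+1]$. All its moments are finite and independent of $t$. Set
\[
h_i=(1+8\eta_i)^{-2/H},\qquad y_i=\sigma B_i^\eps*\varrho_{h_i},\qquad\zeta=\sigma B^\eps-y .
\]
On $[t,t+1]$ we have $|\zeta_i|\le1/8$ and $|\dot y_i|\le C/h_i$. In particular $\EE|\dot y|^2\le CN$ and $\EE|u-\Pi\zeta|^2\le CN$. Along each path,
\[
\frac12\frac d{dr}|u-\Pi\zeta|^2=-\cE(u)-\langle b(u),\zeta\rangle+\langle\dot y,u-\Pi\zeta\rangle .
\]
By \eqref{eq:b} and \eqref{eq:f1}, $|\langle b(u),\zeta\rangle|\le\frac14\sum_{i,n}|f_{i,n}|\le\frac12\cE(u)+CN$. Integrating and taking expectations proves \eqref{eq:energy1}.

\emph{Step 2: comparison of two circles.} Let $L\ge1$ be an integer and $N,N'>4L$. In this step, $u$ and $u'$ are the regularised solutions started at time $0$ with $N$ and $N'$ particles. We couple their noises so that $B_i=B_i'$ for $|i|\le2L$. Restore the centres of mass by setting
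\[
\tilde u_i(t)=u_i(t)+\frac\sigma N\sum_{j\in\Z_N}\big(B_j^\eps(t)-B_j^\eps(0)\big),
\]
and likewise for $\tilde u'$. The sequence $v=\tilde u-\tilde u'$ on $\Z$ satisfies $v(0)=0$ and $v_{i+n}-v_i=\ell_{i,n}-\ell'_{i,n}$. Moreover, $\dot v_i=b_i(u)-b_i(u')$ for $|i|\le2L$.

Let $\chi_i=(1-|i|/(2L))_+$ and $\Phi(s)=\sqrt{1+s^2}-1$. Then
\begin{align*}
\frac d{dt}\sum_{i\in\Z}\chi_i\Phi(v_i)
&=\sum_{i\in\Z}\sum_{n\ge1}(f_{i,n}-f'_{i,n})\big(\chi_{i+n}\Phi'(v_{i+n})-\chi_i\Phi'(v_i)\big)\\
&\le\sum_{i\in\Z}\sum_{n\ge1}\big(|f_{i,n}|+|f'_{i,n}|\big)\,|\chi_{i+n}-\chi_i| .
\end{align*}
Here we used $|\Phi'|\le1$ and $(f_{i,n}-f'_{i,n})(\Phi'(v_{i+n})-\Phi'(v_i))\le0$. By \eqref{eq:f2}, \eqref{eq:upper} and shift invariance,
\[
\EE|f_{i,n}|\le Cn^{-a-1}+Cn^{-1}\EE e_{0,n},\qquad\sum_{n\ge1}\EE e_{0,n}=N^{-1}\EE\cE(u),
\]
and the same holds for $u'$. Also $\sum_i|\chi_{i+n}-\chi_i|\le4(n\wedge L)$. With \eqref{eq:energy1} we conclude that
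\begin{equation}\label{eq:local}
\frac1L\sum_{|i|\le L}\EE\Phi(v_i(t))\le C(1+t)\,\delta_L,\qquad\delta_L:=\frac1L\sum_{n\ge1}\frac{n\wedge L}{n^{a+1}} .
\end{equation}
By Fatou's lemma this bound persists as $\eps\to0$. Note that $\delta_L\to0$ as $L\to\infty$.

\emph{Step 3: conclusion.} Fix $k$ and $t$. By \eqref{eq:local}, for $L\ge k$ there is a block of $k$ consecutive sites on which $\sum_i\EE\Phi(v_i(t))\le Ck(1+t)\delta_L$. The two centres of mass have $L_2$ norm at most $\sigma t^HL^{-1/2}$. Each system is shift invariant in law. It follows that the laws of $(u_1(t),\dots,u_k(t))$, indexed by $N$, form a Cauchy sequence in the Prokhorov metric. Since $(i)$ is uniform in $N$ and $t$ is arbitrary, so do the corresponding marginals of $\pi_N$. This proves convergence. Shift invariance, the ordering of the points and \eqref{eq:block} pass to the limit.

\paragraph{Proof of $(iii)$.}
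By the Borel--Cantelli lemma, $u_i=o(|i|)$ almost surely. So $\nu(y)=\max\{i:i+u_i\le y\}$ is well defined, and $\mathcal X((y,y'])=\nu(y')-\nu(y)$. Let $r>0$. Because the points are ordered, $\nu(y)\ge y+r$ implies $u_{\lceil y+r\rceil}\le-r$, and $\nu(y)<y-r-1$ implies $u_{\lfloor y-r\rfloor}>r$. Hence
\[
\PP(|\nu(y)-y|>r+1)\le2\PP(|u_0|\ge r),
\]
and the claim follows from the moment bound on $u_0$.

\paragraph{Proof of $(iv)$.}
Invariance under integer translations is the shift invariance of $\pi_\infty$. For singularity we recover the phase of the lattice from the configuration, in the spirit of \cite{AGL}. The averages $k^{-1}\sum_{i=1}^ku_i$ converge almost surely by Birkhoff's theorem. Their limit is zero by \eqref{eq:block}, since $1/2+aH<1$. List the nonnegative points of a configuration as $y_1\le y_2\le\cdots$ and define
\[
\Theta=\lim_{k\to\infty}\frac1k\sum_{i=1}^k(y_i-i)\pmod 1
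\]
whenever the limit exists. This is a measurable function of the unlabelled configuration. For the translate of $\mathcal X$ by $y$, we have $y_i=y+i+j+u_{i+j}$ for a random integer $j$. Hence $\Theta=y$ almost surely, and distinct $y\in[0,1)$ give mutually singular laws. \qed

\subsection{Absence of crystallisation: Proof of Theorem \ref{thm:melt}}

The upper bound in $(i)$ is contained in Theorem \ref{thm:upper}. The assumptions imply that either $H>1/2$ or $(a,H)=(1,1/2)$. We treat the second case at the end.

\paragraph{An energy bound for $H>1/2$.}
Let $u$ be the regularised solution started at time $0$, and put $\vartheta=a(2H-1)\in(0,1)$. Integrating $\frac12\frac d{dt}|u|^2=-\cE(u)+\sigma\langle u,\dot B^\eps\rangle$ and using shift invariance, we get
\[
\frac1N\int_0^T\EE\cE(u(t))\,dt\le\sigma\int_0^T\EE\big[u_0(t)\dot B_0^\eps(t)\big]\,dt .
\]
The covariance $R_\eps(r)=\EE[\dot B_0^\eps(t)\dot B_0^\eps(t-r)]$ is a mollification of $H(2H-1)|r|^{2H-2}$ at scale $\eps$. Thus $0\le R_\eps(r)\le Cr^{2H-2}$ for $r>0$, uniformly in $\eps$. Use the dual process with terminal time $t$ and $\varphi=\one_{\{0\}}$. Lemma \ref{lem:gauss} and \eqref{eq:DG}, followed by \eqref{eq:M}, \eqref{eq:intM} and \eqref{eq:tau}, give
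\[
\EE\big[u_0(t)\dot B_0^\eps(t)\big]=\sigma\int_0^t\EE(\Pi\xi_r)_0\,R_\eps(r)\,dr
\le C\sum_{n\in\cD_1}\frac{(n+\Lambda_2)^\vartheta}n\le C(1+\Lambda_2)^\vartheta .
\]
By \eqref{eq:upper}, we conclude that for all $T>0$,
\begin{equation}\label{eq:energy2}
\frac1{NT}\int_0^T\EE\cE(u(t))\,dt\le CV_N^{\vartheta/2}.
\end{equation}

\paragraph{Linearisation of the low modes.}
Let $1\le l<N/2$ and $q=2\pi l/N$. By \eqref{eq:b},
\[
\widehat{b(u)}(l)=\frac1N\sum_{j,n}f_{j,n}e^{-\ii qj}(e^{-\ii qn}-1).
\]
Using \eqref{eq:f2} and $|e^{-\ii qn}-1|\le qn$, we find
\[
\big|\widehat{b(u)}(l)+\omega_q\hat u(l)\big|\le\frac{Cq}N\,\cE(u),\qquad\omega_q=2a\sum_{n\ge1}\frac{1-\cos qn}{n^{a+1}} .
\]
A Riemann sum shows that $\omega_q/q^a\to c_a$ as $q\to0$. In particular $\omega_q\asymp q^a$ on $(0,\pi]$. Duhamel's formula and \eqref{eq:energy2} now give
\[
\frac1T\int_0^T\EE\Big|\hat u(t)(l)-\sigma\int_0^te^{-\omega_q(t-r)}\,d\hat B^\eps(r)(l)\Big|\,dt\le Cq^{1-a}V_N^{\vartheta/2}.
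\]
Let $\eps\to0$, and then let $T\to\infty$ using \eqref{eq:contr}. By stationarity,
\begin{equation}\label{eq:lin}
\EE\big|\hat u^*(0)(l)-Z_l\big|\le Cq^{1-a}V_N^{\vartheta/2},\qquad Z_l:=\sigma\int_{-\infty}^0e^{\omega_qr}\,d\hat B(r)(l).
\end{equation}
The real and imaginary parts of the processes $\sqrt{2N}\,\hat B(\cdot)(l)$, $1\le l<N/2$, are independent standard fBms. So the $Z_l$ are independent, rotation-invariant complex Gaussians, and by \eqref{eq:fou},
\[
\EE|Z_l|^2=\sigma^2H\,\Gamma(2H)\,N^{-1}\omega_q^{-2H}.
\]

\paragraph{Conclusion for $H>1/2$.}
By Parseval's identity and Jensen's inequality,
\begin{equation}\label{eq:pars}
v_N\ge\sum_{1\le l<N/2}\big(\EE|\hat u^*(0)(l)|\big)^2 .
\end{equation}
Suppose $2aH>1$ and fix $l$. Then $\EE|Z_l|^2/V_N$ converges to the variance stated in $(ii)$. The error in \eqref{eq:lin} is $o(V_N^{1/2})$, because $a\le1$ and $\vartheta<1$. This proves $(ii)$, and the term $l=1$ in \eqref{eq:pars} proves $(i)$.

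Suppose $2aH=1$, so that $a<1$. Then $\EE|Z_l|\ge cl^{-1/2}$. For $l\le N^{(1-a)/2}$, the error in \eqref{eq:lin} is at most
\[
C(l/N)^{1-a}\log N\le Cl^{-1/2}N^{-(1-a)/4}\log N .
\]
For large $N$, each such $l$ therefore contributes at least $c/l$ to \eqref{eq:pars}. Hence $v_N\ge c\log N$.

\paragraph{The case $a=1$, $H=1/2$.}
Put $p_l=\sum_{j=1}^Ne^{2\pi\ii lx_j/N}$. For $\theta\in[0,1]$,
\[
\sum_{l\ge1}\frac{\cos2\pi l\theta}{2\pi^2l^2}=\frac12\Big(\theta^2-\theta+\frac16\Big).
\]
Sum this over $\theta=\ell_{i,n}/N$ with $i\in\Z_N$ and $0\le n<N$. The terms linear in $u$ cancel, and we obtain Watson's identity \cite{Watson}:
\[
\sum_{l\ge1}\frac{|p_l|^2}{2\pi^2l^2}=\frac1{12}+\frac{|u|^2}N .
\]
Taking expectations under $\pi_N$ and using Lemma \ref{lem:cbe} gives $v_N\ge c\log N$ for large $N$. \qed

\appendix
\section{Auxiliary results}\label{app}

For a bounded, compactly supported function $g:\R\to\R^N$, with Fourier transform $\mathcal Fg$ in time, let
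\[
\|g\|_\fH^2=c(H)\int_\R|\omega|^{1-2H}|\mathcal Fg(\omega)|^2\,d\omega .
\]
The constant is chosen so that this is the variance of the Wiener integral $\int\langle g,dB\rangle$. Since $|\mathcal F\varrho_\eps|\le1$,
\begin{equation}\label{eq:moll}
\EE\Big(\int_\R\langle g_r,\dot B^\eps(T-r)\rangle\,dr\Big)^2\le\|g\|_\fH^2 .
\end{equation}
For $H=1/2$ this is the $L^2$ norm. Otherwise, with a positive constant $c'(H)$,
\begin{equation}\label{eq:norms}
\|g\|_\fH^2=c'(H)\times\begin{cases}
\displaystyle\iint_{\R^2}|g_r-g_{r'}|^2\,|r-r'|^{2H-2}\,dr\,dr',&H<1/2,\\[8pt]
\displaystyle\iint_{\R^2}\langle g_r,g_{r'}\rangle\,|r-r'|^{2H-2}\,dr\,dr',&H>1/2.
\end{cases}
\end{equation}
We also recall the variance of the stationary fractional Ornstein--Uhlenbeck process:
\begin{equation}\label{eq:fou}
\EE\Big(\int_{-\infty}^0e^{\omega r}\,dB_1(r)\Big)^2=H\,\Gamma(2H)\,\omega^{-2H},\qquad\omega>0 .
\end{equation}

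The next lemma consists of the Maurey--Pisier inequality \cite{Pisier} and Gaussian integration by parts.

\begin{lemma}\label{lem:gauss}
Let $B,B'$ be independent copies of a centred Gaussian element of a separable Banach space. Let $G$ be a real $C^1$ function on that space with bounded derivative. Then, for $m\ge1$ and every continuous linear functional $\psi$,
\[
\|G(B)-\EE G(B)\|_{L_m}\le\frac\pi2\|DG(B)[B']\|_{L_m},\qquad
\EE[G(B)\psi(B)]=\EE\big[DG(B)[B']\,\psi(B')\big].
\]
\end{lemma}

The last lemma is needed only for the classical case $(a,H)=(1,1/2)$. The identification of the equilibrium law is in \cite{Dyson,CL}, and the moment bound follows from \cite[Theorem 1]{JM}.

\begin{lemma}\label{lem:cbe}
Let $a=1$, $H=1/2$ and $\beta=2/\sigma^2$. Under $\pi_N$, and up to a common rotation, the unordered points $z_j=e^{2\pi\ii x_j/N}$ follow the circular $\beta$-ensemble, whose density is proportional to $\prod_{j<k}|z_j-z_k|^\beta$. For this ensemble,
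\[
\EE\Big|\sum_{j=1}^Nz_j^l\Big|^2\ge c(\beta)\,l,\qquad1\le l\le N/2 .
\]
\end{lemma}

\end{document}
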